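\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,titlesec}
\usepackage[margin=0.9in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{mainthm}{Main Theorem}
\titleformat*{\section}{\normalsize\bfseries\filcenter}
\titleformat*{\subsection}{\normalsize\bfseries}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\cx}{\mathsf c}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bl}{\boldsymbol\lambda}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\normalsize\textbf{Flexibility of exponents in every isotopy class after multiplication by a circle}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
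Let $\varphi$ be any diffeomorphism of a closed connected manifold $M$ of dimension $d\geqslant5$. The homotopy class of $\varphi$ may force positive topological entropy, but Bochi, Katok and Rodriguez Hertz conjectured that an isotopy class never restricts the Lyapunov exponents of an ergodic volume. We prove a stable form of this conjecture for all simple spectra and for the zero spectrum. The isotopy class of $\varphi\times\id$ on $M\times S^1$ contains an ergodic volume-preserving $C^\infty$ diffeomorphism whose exponents are $0$ and any prescribed $d$ distinct numbers with zero sum. It also contains one whose exponents all vanish.
\end{abstract}

\section{Introduction}

Let $N$ be a closed connected manifold with a smooth probability volume $m$, and let $\Diff^\infty_m(N)$ be the group of $C^\infty$ diffeomorphisms preserving $m$. An ergodic element $f$ of this group has $\dim N$ Lyapunov exponents, counted with multiplicity. They add up to zero, and the positive ones add up to the metric entropy $h_m(f)$ \cite{P77}.

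The isotopy class of $f$ bounds its topological entropy from below, by the logarithm of the spectral radius of the action on homology \cite{Yo87}. Does the class also restrict the exponents of the volume? The \emph{strong flexibility conjecture} of J.~Bochi, A.~Katok and F.~Rodriguez Hertz \cite[Conjecture 1.2]{BKRH} says that it does not: if $\dim N\geqslant2$, every list with zero sum should be the spectrum of an ergodic element of every connected component of $\Diff^\infty_m(N)$.

The first difficulty is to find any ergodic element. A general isotopy class has no algebraic or hyperbolic model, and one cannot perturb an arbitrary representative, because invariant tori of codimension one persist \cite{Y92}. The second difficulty is to make the exponents of the volume small, or zero, when every map in the class has invariant measures with large exponents. We overcome both for an arbitrary class, at the price of one circle factor.

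\begin{mainthm}
Let $\varphi$ be a diffeomorphism of a closed connected manifold $M$ of dimension $d\geqslant5$, and let $m$ be a smooth probability volume on $M\times S^1$. Suppose that $\xi_1+\dots+\xi_d=0$ and that either
\[
\xi_1>\xi_2>\dots>\xi_d\qquad\text{or}\qquad \xi_1=\xi_2=\dots=\xi_d=0.
\]
Then there is an ergodic $f\in\Diff^\infty_m(M\times S^1)$, isotopic to $\varphi\times\id$, whose Lyapunov exponents are $\xi_1,\dots,\xi_d$ and $0$.
\end{mainthm}

\begin{cor}
Every $h\geqslant0$ is the metric entropy of an ergodic volume-preserving $C^\infty$ diffeomorphism isotopic to $\varphi\times\id$.
\end{cor}

\begin{rem}
We do not assume that $M$ is orientable or that $\varphi$ preserves an orientation. If $d<5$, the theorem applies to $\varphi\times\id$ on $M\times\mathbb T^{5-d}$. By Moser's theorem \cite{Mo65}, the volume-preserving maps in an isotopy class form exactly one component of $\Diff^\infty_m$.
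\end{rem}

The theorem belongs to Katok's flexibility program. A.~Erchenko determined the possible exponents of the smooth measure and of the measure of maximal entropy for expanding circle maps \cite{E17} and for area-preserving Anosov maps of $\mathbb T^2$ \cite{E19}. In \cite{BKRH}, all simple spectra are realized on tori, in a homotopy class that depends on the spectrum; see also \cite{CS}. On general manifolds, ergodic diffeomorphisms with zero exponents, Bernoulli diffeomorphisms, and diffeomorphisms without zero exponents were constructed in \cite{AK70,A74,K79,BFK81,DP02}. Those constructions give maps homotopic to the identity. In class $C^1$, ergodicity is generic \cite{TL}, and a generic map has zero exponents or a dominated splitting \cite{ACW}; the perturbations used there are not $C^\infty$ small. As far as we know, for general $\varphi$ even the existence of an ergodic volume-preserving $C^\infty$ map isotopic to $\varphi\times\id$ is new.

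We do not prove the full conjecture. The circle gives a return map with an irrational rotation as a factor, which forces orbits to visit the very thin regions where we perturb. We do not know how to remove the circle or its zero exponent. Nor do we treat nonzero lists $\xi$ with repeated entries.

The proof uses several known ideas. The initial map is a conservative version of Smale's isotopy to a structurally stable map (see \cite{SS75}), combined with Calabi's construction of divergence-free fields \cite{C69}. The induction over towers follows the spirit of Anosov and Katok \cite{AK70}. Cancelling the growth of the derivative once per tower is the idea of Ma\~n\'e and Bochi \cite{B02}. To make such a cancellation $C^\infty$ small, we spread it over a slow flow box and magnify a tiny perturbation by a flow which rescales it. This device is due to P.~Berger, N.~Gourmelon and M.~Helfter \cite{BGH}. We need a volume-preserving version whose cost is linear in the logarithm of the derivatives to be produced.

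The paper proceeds as follows. We construct a representative of the class whose return map is a non-smooth skew product over a rotation. Theorem~\ref{model} realizes the required spectra by modifying this skew product. We then show that the modified skew product is still the return map of a $C^\infty$ diffeomorphism.

\section{Proof of the Main Theorem}

Put $k=d-1$, $S^1=\R/\mathbb Z$ and $\Pi=(-\varrho,\varrho)^k$, where $\varrho=\varrho(d)$ is a large number fixed in Section~\ref{words}. Let $X=\Pi\times S^1$, with points $x=(y,t)$ and normalized Lebesgue measure $dx$. The \emph{twist by $b$} is the map $(y,t)\mapsto(y,t+b(y))$. The flow of a vector field $Z$ is denoted by $Z^\tau$. Constants $C,c>0$ never depend on the level $n$ of the construction, and $C_r$ may depend on an order of differentiation $r$.

The \emph{complexity} $\cx(G,z)$ of a map $G$ at a point $z$ is the infimum of the numbers $L\geqslant1$ such that $G$ is $C^2$ on the ball of radius $e^{-L}$ about $z$, with first and second derivatives bounded by $e^L$. Let $G_1,\dots,G_p$ be volume-preserving skew products on $X\times S^1$ over rotations, and let $z_{i+1}=G_i(z_i)$. Then
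\begin{equation}\label{chain}
\cx(G_p\cdots G_1,z_1)\leqslant C(d)\Big(\sum_i\log\|D_xG_i(z_i)\|+\max_i\cx(G_i,z_i)+\log p\Big).
\end{equation}
Indeed, call the sum $S$ and the maximum $L$. While a nearby orbit stays within $e^{-L}/p$ of the given one, the partial compositions have $x$-derivative at most $e^{S+1}$ and full derivative at most $Cpe^{S+L}$. By induction this holds on a ball of radius $cp^{-2}e^{-S-2L}$, and the chain rule bounds the second derivative there.

\subsection{A representative of the class of $\varphi$}

The complement of $S^{d-2}$ in the round sphere $S^d$ is the product of an open $k$-ball and a circle with coordinate $s$. Identify the ball with $(-1,1)^k$ by a semialgebraic analytic diffeomorphism. Then replace each coordinate $u$ by a constant multiple of $\int_0^ue^{-1/(1-v^2)}dv$. This gives coordinates $(y,s)\in\Pi\times S^1$ in which the volume is $\omega(y)^{-1}dy\,ds$, where $\omega$ vanishes to infinite order on $S^{d-2}$. All derivatives of $\omega^{\pm1}$, of the chart and of its inverse are bounded by powers of $1/\dist(y,\partial\Pi)$. We scale the volume so that $\omega\leqslant1/100$. The field $V=\omega\,\partial_s$ is smooth and divergence-free on $S^d$.

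Take a flow box $B=\mathbb D\times[\frac1{10},\frac15]$, where $\mathbb D\subset\Pi$ is a closed disc. Write $M=S^d\#M\#S^d$, with both connected sums made inside $B$, and put $W=B\#M\#B$. We extend $V$ and the volume from the two copies of $S^d\setminus B$ to $W$.

The manifold $W$ is a connected cobordism from two bottom discs to two top discs, with a product lateral boundary. It has a Morse function $\beta$ which equals $s$ near $\partial W$, has no critical points of index $0$ or $d$, and whose critical values are a strictly increasing function of the index \cite{Mi65}. Fix a volume on $W$ which is standard in Morse charts. Start with a divergence-free field which is linear, hyperbolic and gradient-like near the critical points, is a positive multiple of $\partial_s$ near the lateral boundary, and is a nonnegative multiple of $\partial_s$ near the tops and bottoms.

Since $\beta$ has no interior extrema, each regular point lies on a $\beta$-increasing arc from a bottom to a top which avoids the critical points. Moreover, each bottom is joined to each top by such an arc, because the regular levels between those of indices $1$ and $d-1$ are connected. A thin tube around an arc carries a divergence-free field on which $d\beta\geqslant0$, with strict inequality along the arc. We take the tubes vertical near their ends. Adding finitely many of these fields with large weights gives a field on which $d\beta>0$ away from the critical points. Adding one more, we make the flux through the top of each box equal to the flux through its bottom; a tube from a bottom to the corresponding top then equalizes the two boxes.

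After scaling the field and changing the collar coordinates by Moser's theorem on $\mathbb D$, its flux form near $\partial W$ is $dy$. Finally, multiply the field and divide the volume by a positive function, so that near $\partial W$ both agree with those of the spheres. We have extended $V$ to a divergence-free field on $M$.

Let $W'$ be $W$ without a thin open collar in which $V=\omega\,\partial_s$. Its complement consists of two balls, which are exchanged by an involution $\iota$ preserving $(y,s)$. Choose the orientation of the second connected sum suitably. By the disc theorem and Moser's theorem, we may then assume after an isotopy that $\varphi$ preserves the volume and equals $\iota$ near these two closed balls. A small volume-preserving perturbation inside $W'$ makes $\varphi(W^u(p))$ transverse to $W^s(p')$ for all zeros $p,p'$ of $V$ in $W'$. Here the invariant manifolds are those of the flow in $W'$.

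Multiply $V$, and divide the volume, by a positive function which equals $2\tau$ on $W'$, is $\iota$-invariant outside $W'$, and equals $1$ outside $W$ and near $\partial W$. Keeping the name $V$, put
\[
f_*=\varphi\circ V^{1/2}.
\]
This is a volume-preserving diffeomorphism isotopic to $\varphi$.

\begin{lem}\label{escape}
If $\tau$ is large, the points whose first $n$ iterates under $f_*$ lie in $W$ form a set of volume at most $Ce^{-cn}$.
\end{lem}

\begin{proof}
Such an orbit lies in $W'$ apart from boundedly many iterates at its two ends. In $W'$, one step consists of an orbit segment of duration $\tau$ of the original field, followed by $\varphi$.

Let $u(p)=\dim W^u(p)$. Let $U_j$ be the union of the $W^u(p)$ with $u(p)\leqslant j$, and let $S_j$ be the union of the $W^s(p)$ with $u(p)\geqslant j$. These sets are compact, because $u(p)$ decreases as $\beta(p)$ increases. By transversality, $\varphi(U_j)\cap S_{j+1}=\emptyset$, and $Z_j=\varphi(U_j)\cap S_j$ is a finite set of transverse intersections of manifolds of dimensions $j$ and $d-j$.

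For large $\tau$, each segment passes very close to some zero $p$. Label it by $j=u(p)$. By compactness, it starts close to $S_j$ and ends close to $U_j$. Hence the labels do not increase along an orbit. Among $n$ steps there are therefore at least $n/d$ consecutive ones with the same label $j$, and between these steps the orbit is close to $Z_j$.

Around each point of $Z_j$ fix a small box $\mathbb D^j\times\mathbb D^{d-j}$ whose axes are the two intersecting manifolds. A passage between two such boxes spends all but a bounded time in the linear chart of one zero, since the zeros with $u=j$ lie on one level of $\beta$. By the inclination lemma, for large $\tau$ there is at most one crossing for each ordered pair of boxes, and it is hyperbolic with expansion at least $e^{c\tau}$. The points with a given itinerary of length $n'$ thus lie within $Ce^{-c\tau n'}$ of a Lipschitz graph over $\mathbb D^{d-j}$. There are at most $(\#Z_j)^{n'}$ itineraries. For large $\tau$, summing over them and over the starting time of the run proves the lemma.
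\end{proof}

Identify $X$ with the set $\Delta=\{V^t(y,0):y\in\Pi,\ 0\leqslant t<1\}$ in the first sphere. The volume on $\Delta$ is $dy\,dt$, and its two ends are identified by $f_*^2$. By Lemma~\ref{escape}, almost every orbit visits $\Delta$. Let $R$ be the first return map, a measure-preserving map of $X$ defined almost everywhere. For $y\notin\mathbb D$ it is the twist by $-1/\omega$. For $y\in\mathbb D$ it is locally given by an iterate of $f_*$ whose order has an exponential tail. Consequently,
\begin{equation}\label{RL2}
\cx(R,\cdot)\in L^2(X).
\end{equation}

\subsection{Adding the circle}

Let $K_n=100^{n+1}$ and $\alpha=[0;K_0,K_1,\dots]$, with denominators $q_0=1$, $q_1=K_0,\dots$. Define $\delta_0=1$, $\delta_1=\alpha$ and $\delta_n=K_n\delta_{n+1}+\delta_{n+2}$. Then $\frac12\leqslant q_n\delta_n\leqslant1$ and $\log q_n\asymp n^2$. For the rotation by $\alpha$, the return time to a half-open interval of length $\delta_n$ takes at most two values, both in $[q_n,2q_n]$. The return map is the translation by $\pm\delta_{n+1}$ modulo $\delta_n$.

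Put $I_0=[0,1)$. Divide $I_n$ from the left into $K_n$ \emph{cells} of length $\delta_{n+1}$ and a remainder of length $\delta_{n+2}$. Let $I_{n+1}$ be the cell number $K_n/2$, and let $D_n=I_n\setminus I_{n+1}$. Between two visits to $I_{n+1}$, an orbit visits every other cell of $I_n$ exactly once. Let $J_n\subset J_n'\subset D_n$ correspond to $[0.2,0.3]\subset[0.1,0.4]$ when $I_n$ is rescaled to $[0,1)$.

We now spread each $D_n$ over a much wider region, in which the flow is correspondingly slow. The \emph{widths} $l_n$ will be chosen later, subject to
\[
l_n\geqslant \frac{3}{\pi^2(n+1)^2},\qquad \sum_{n\geqslant0}l_n\leqslant1.
\]
Let $P_0=[0,1]$, and obtain $P_{n+1}$ from $P_n$ by removing an interval of length $l_n/2$ at each end. Starting from $\mu_0=\id$, choose circle diffeomorphisms $\mu_n$ which map $P_n$ affinely onto $\overline{I_n}$, with $\mu_{n+1}=\mu_n$ outside $P_n$. On the two removed intervals, interpolate the derivative with fixed bump functions, so that
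\[
\mu_{n+1}'\geqslant c\delta_{n+1},\qquad |\mu_{n+1}^{(r)}|\leqslant C_r\delta_nl_n^{-r},\qquad \mu_{n+1}'\geqslant c\delta_n/l_n\ \text{ on }\mu_{n+1}^{-1}(J_n').
\]
The map $\mu_{n+1}$ depends only on $l_0,\dots,l_n$. The sequence converges in $C^\infty$ to a monotone map $\mu$, faster than any power of $1/n$.

Define circle maps $\Theta_s$, $0\leqslant s\leqslant1$, as follows. On $[0,\frac14]$, $\Theta_s$ is the rotation by $\alpha$. On $[\frac14,\frac12]$ it moves through rotations to the identity. On $[\frac12,\frac58]$ it passes through $\mu_0,\mu_1,\dots$ by convex interpolation, using intervals of length proportional to $(n+1)^{-2}$. It equals $\mu$ on $[\frac58,\frac78]$ and returns symmetrically to the identity on $[\frac78,1]$. All transitions use a fixed step function which is flat at its ends. Then $\Theta(s,\vartheta)=\Theta_s(\vartheta)$ is smooth. Put
\[
\widetilde V=\omega(y)\,(\partial_\vartheta\Theta\,\partial_s-\partial_s\Theta\,\partial_\vartheta)
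\]
over the two spheres, and $\widetilde V=V$ on $W\times S^1$. This is a smooth divergence-free field on $M\times S^1$, and
\[
f_0=(\varphi\times\id)\circ\widetilde V^{1/2}
\]
is volume-preserving and isotopic to $\varphi\times\id$.

The quantity $\theta=\Theta(s,\vartheta)$ is constant during each revolution. On the \emph{plateau} $\frac58\leqslant s\leqslant\frac78$ of the first sphere, use coordinates $(y,t,\theta)$ given by
\begin{equation}\label{plateau}
s=\tfrac58+t\,\omega(y)\mu'(\vartheta),\qquad\theta=\mu(\vartheta).
\end{equation}
In these coordinates the volume is $dy\,dt\,d\theta$ and $f_0^2$ is the map $t\mapsto t+1$. An orbit which starts at $(x,\theta-\alpha)\in\Delta\times S^1$ crosses the plateau with $(y,t\bmod1)=\Omega^-_\theta R(x)$ and returns at $(\Omega^+_\theta\Omega^-_\theta R(x),\theta)$. Here $\Omega^\pm_\theta$ is the twist by $\tau^\pm(\theta)/\omega$, and $\tau^\pm$ is, up to sign and an additive constant, an integral of $ds/\partial_\vartheta\Theta$ along a level curve of $\Theta$.

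For $\theta\in D_n$ these twists depend only on $l_0,\dots,l_n$, and $\partial_\vartheta\Theta\geqslant c\delta_{n+1}$ along the curve. Hence, uniformly in the widths,
\begin{equation}\label{twist}
\cx(\Omega^\pm,(x,\theta))\leqslant C(n+1)^2+C|\log\dist(y,\partial\Pi)|,\qquad\theta\in D_n.
\end{equation}

We will insert volume-preserving diffeomorphisms $u_\theta$ of $X$ in the plateau. The return map then becomes
\begin{equation}\label{F}
F(x,\theta-\alpha)=\big(\Omega^+_\theta\,u_\theta\,\Omega^-_\theta\,R(x),\ \theta\big).
\end{equation}

\subsection{The maps to be inserted}\label{words}

We need compactly supported divergence-free fields $Y,Y_*$ on $\R^k$ such that
\begin{equation}\label{horo}
Y_*^{\tau}\circ Y^{e^{-\tau}a}\circ Y_*^{-\tau}=Y^a\quad(a,\tau\in\R),\qquad Y=\partial_{y_1}\ \text{ on }\{|y|\leqslant10k\}.
\end{equation}
The Brieskorn sphere $\Sigma=\Sigma(2,3,13)$ is a compact quotient of $\widetilde{SL}(2,\R)$ \cite{Mi75}. It bounds a Mazur manifold \cite{AK79}, whose double is $S^4$ \cite{Ma61}. Since $k\geqslant4$, it follows that $\Sigma\times\R^{k-3}$ embeds in $\R^k$. The horocycle and geodesic fields of $\Sigma$ preserve Haar measure and satisfy the first relation in \eqref{horo}. Multiply them by bump functions on $\R^{k-3}$, the second equal to $1$ on the support of the first. After scaling $Y$ and the measure, some flow box of $Y$ is a volume-preserving copy of the required ball. By the disc theorem we may assume that the embedding is the identity on this box. Moser's theorem, applied outside the box, makes the invariant measure Lebesgue. This gives \eqref{horo}. We fix $\varrho$ so that $\Pi$ contains both supports.

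A \emph{letter} of level $n$ is a family of diffeomorphisms of $X$, indexed by $\theta\in D_n$, of one of three types:
\begin{enumerate}
\item[(a)] $(y,t)\mapsto(Z^{\psi(\theta)}(y),t)$, where $\dv Z=0$;
\item[(b)] the twist by $\psi(\theta)\dv Z$;
\item[(c)] $(y,t)\mapsto(Y^{a(t,\theta)}(y),t)$.
\end{enumerate}
Here $Z$ is a smooth compactly supported field on $\Pi$, and $\psi,a$ are smooth and compactly supported over the interior of $D_n$. In norms and supports of letters, we measure $\theta$ in units of $\delta_n$. We use two kinds of products of letters.

A \emph{small word} has at most $e^{Cn}$ letters. Their data $Z,\psi,a$ have $C^r$ norms at most $e^{C_rn}$ and are supported at distance at least $e^{-Cn}$ from $\partial\Pi$ and $\partial D_n$. The complexity of a small word is at most $e^{Cn}$, with a larger $C$.

An \emph{$L$-word} has at most $C(d)$ letters, supported in a fixed compact subset of $X$ and, after rescaling, over a fixed compact subset of the interior of $J'_n$. Their data satisfy $\|Z\|_{C^r},\|\psi\|_{C^r}\leqslant C_r$, $|a|\leqslant C$ and $\|a\|_{C^r}\leqslant e^{C_rL}$. For $L\geqslant n^3$, its complexity is at most $CL$.

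The next lemma says that an $L$-word can have an essentially arbitrary derivative. Put $Q=[0,1]^k\times S^1\subset X$.

\begin{lem}\label{deriv}
There is $C_0=C_0(d)$ with the following property. Fix $\eps>0$ and let $L\geqslant L(\eps)$. Divide $Q$ into equal dyadic cubes with side in $[e^{-L},\frac14]$. Let $T_j\subset J_n$ be closed intervals at mutual distance at least $e^{-L}\delta_n$. To each cube and each $T_j$ assign a matrix $E\in SL(d,\R)$ with $\|E\|\leqslant e^L$. Then there is an $L$-word $u$ such that:
\begin{enumerate}
\item every $u_\theta$ preserves each cube, is the identity outside $Q$, and satisfies $\log\|D_xu_\theta\|\leqslant C_0L$;
\item $u_\theta=\id$ unless $\theta$ is within $e^{-L}\delta_n$ of some $T_j$;
\item for $\theta\in T_j$, $D_xu_\theta$ equals the assigned matrix on all but a proportion $\eps$ of each cube.
\end{enumerate}
The constants $C_r$ of the word may depend on $\eps$.
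\end{lem}

\begin{proof}
By Gaussian elimination with pivoting, each $E$ is a product of elementary matrices $x_i\mapsto x_i+\sigma x_j$ with $|\sigma|\leqslant e^{CL}$. Allowing $\sigma=0$, we can use a sequence of pairs $(i,j)$ which depends only on $d$. Our maps will preserve the cubes and the measure, so the exceptional proportions add under composition. It therefore suffices to treat one pair $(i,j)$, with exceptional proportion $C\eta$, where $\eta$ is a small multiple of $\eps$.

Slice the cubes in the direction $x_j$ into equal dyadic boxes of relative thickness about $e^{-C'L}$. Choose $C'=C'(d)$ so that, when a box is rescaled to a unit cube, the coefficient $\sigma$ becomes at most $\eta^2$ in absolute value. Split the boxes into $4^d$ families according to their positions modulo $4$. We treat one family at a time.

\emph{Step 1: moving the position of a box into the coordinate $t$.} Consider $t$-intervals of a common length $q$ whose centers $t_m$ are at least $4q$ apart. Let $b(t)$ be a bounded smooth function equal to $v=(t-t_m)/q$ for $|v|\leqslant1$. Apply in turn
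\[
y_p\mapsto y_p+b(t),\qquad t\mapsto t-qy_p,\qquad y_p\mapsto y_p+b(t).
\]
For $y_p\in[0,1]$ and $|v|\leqslant\frac12$, the result is
\[
(y_p,v)\mapsto(y_p+v,v)\mapsto(y_p+v,-y_p)\mapsto(v,-y_p).
\]
Thus the $t$-side of each box becomes the interval $|y_p|\leqslant\frac12$, and its $y_p$-side becomes a shorter $t$-interval. Distinct new $t$-intervals again have centers at least four lengths apart.

Do this for all $k$ coordinates $y_p$, ending with one that differs from $x_i$ and $x_j$. The composition $\Psi$ maps the boxes of the family affinely onto plates $[-\frac12,\frac12]^k\times H$, where the intervals $H$ are disjoint and have length at least $e^{-CL}$. Up to sign, the rescaled coordinates $x_i,x_j$ become two of the $y$-coordinates. Relabel these as $y_1,y_2$.

On the region used, the middle shear is given by a letter (b). By \eqref{horo}, the other two are given by letters (c), conjugated by a letter (a) which rotates the ball $|y|\leqslant10k$. We cut off all these letters in $\theta$ by a fixed function equal to $1$ near $J_n$. Their action outside the boxes will not matter.

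\emph{Step 2: a commutator on the plates.} Let $g$ be the time-one map of a divergence-free field supported in $[-\frac12+\eta,\frac12-\eta]^k$ and equal to $\eta y_2y_3\partial_{y_1}$ on $[-\frac12+2\eta,\frac12-2\eta]^k$, with the same cutoff in $\theta$. Let $S$ be a conjugate of a letter (c), as above, acting by $y_3\mapsto y_3+a(t,\theta)$ near the plates. Here $|a|\leqslant\eta$, and $a$ is supported in the products of the intervals $H$ with disjoint small neighborhoods of the $T_j$.

The commutator $SgS^{-1}g^{-1}$ is supported in the plates and is the identity where $a=0$. On $[-\frac12+5\eta,\frac12-5\eta]^k$ it is
\[
y_1\mapsto y_1-\eta\,a(t,\theta)\,y_2.
\]
For $\theta\in T_j$, take $a$ constant on all but a proportion $\eta$ of each $H$, with the value that gives the required coefficient. We can do so with $\|a\|_{C^r}\leqslant e^{C_rL}$.

The word $\Psi^{-1}SgS^{-1}g^{-1}\Psi$ is supported in the boxes of the family and has the required derivative outside a proportion $C\eta$ of each. It is the identity for every $\theta$ with $a(\cdot,\theta)=0$, in particular wherever the cutoff differs from $1$. For $L\geqslant L(\eps)$, each of its letters has $x$-derivative at most $e^{C(d)L}$. This gives $C_0$.
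\end{proof}

Fix a large integer $n_*$, as required in Section~\ref{smooth}. We call the map \eqref{F} \emph{admissible} if $u_\theta=\id$ on $D_n$ for $n<n_*$, while
\[
u=\kappa_n\,\rho_n'\,h_n\,\rho_n\qquad\text{on }D_n\text{ for }n\geqslant n_*.
\]
Here $\rho_n,\rho'_n$ are small words, $\kappa_n,h_n$ are $L_n$-words, and
\begin{equation}\label{budget}
L_n\geqslant n^3,\qquad L_n/q_n=O(l_n^{\,r})\quad\text{for every }r.
\end{equation}
In particular, $\sum L_n/q_n<\infty$. Together with \eqref{RL2} and \eqref{twist}, this shows that $\cx(F,\cdot)$ is integrable. The words $\kappa_n$ will lower the exponents, the words $h_n$ will raise them, and $\rho_n,\rho_n'$ will be chosen at random.

\subsection{Flexibility for the return map}

For a matrix $A$ with $|\det A|=1$, let $\Lambda(A)\in\R^{d-1}$ have coordinates $\Lambda_j(A)=\log\|\wedge^jA\|$. They are nonnegative and subadditive, and $\Lambda_j(A^{\pm1})\leqslant d\Lambda_1(A)$. Inequalities between vectors are understood coordinatewise. For ergodic $F$, let $\bl(F)$ be the vector of partial sums of the exponents of $D_xF$, taken in decreasing order. Let $\mathcal W\subset\R^{d-1}$ be the open cone of partial sums of strictly decreasing lists with zero sum.

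\begin{thm}\label{model}
For every $\Xi\in\mathcal W\cup\{0\}$ there is an ergodic admissible map $F$ with $\sum l_n=1$ and $\bl(F)=\Xi$.
\end{thm}

We need three lemmas. For $(x,\theta)\in X\times I_n$, let $r_n(\theta)$ be the return time to $I_n$. The points $F^i(x,\theta)$, $0\leqslant i<r_n(\theta)$, form an \emph{$n$-column}. These columns partition $X\times S^1$ up to a null set. Let $G_n(x,\theta)\in X$ be the image under $R$ of the $X$-coordinate of the last point of the column, so that the first return to $X\times I_n$ acts on $X$ by $\Omega^+u\,\Omega^-G_n$. The $n$-columns and $G_n$ depend only on the widths and words of levels less than $n$. Put
\[
\ba_n=\int_{X\times I_n}\Lambda(D_xG_n)\,dx\,d\theta,\qquad \bb_n=\int_{X\times D_n}\Lambda(D_xh_n)\,dx\,d\theta .
\]
The measure $d\theta$ is not normalized in these integrals.

\begin{lem}\label{columns}
Let $F$ be admissible and ergodic. Then
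\[
\int_{X\times I_n}|\Lambda(D_xG_n)-r_n\bl(F)|\longrightarrow0,\qquad\text{and so}\quad\ba_n\to\bl(F).
\]
Moreover, there is $C_1=C_1(d)$ such that, if $\lambda>0$ and $\bl_1(F)\leqslant\lambda$, then $\cx(G_n,\cdot)\leqslant C_1\lambda q_n$ outside a subset of $X\times I_n$ of measure $o(\delta_n)$.
\end{lem}

\begin{proof}
Given $\eta>0$, Kingman's theorem provides $p$ with $\|p^{-1}\Lambda(D_xF^p)-\bl\|_{L^1}\leqslant\eta$. Cut the $n$-columns into blocks of length $p$, starting at a common height less than $p$. Averaging over that height, we can choose it so that
\begin{equation}\label{blocks}
\int_{X\times I_n}\ \sum_{\text{blocks}}|\Lambda(D_xF^p)-p\bl|\leqslant\eta .
\end{equation}
At most $2p+1$ steps of $G_n$ remain. They contribute the integral of a fixed integrable function over a set of measure $O(p\delta_n)$, which tends to zero. Since $\eta$ is arbitrary, the integral of the positive part of $\Lambda(D_xG_n)-r_n\bl$ tends to zero.

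On the other hand, subadditivity for the first return map and Kac's formula give
\[
\bl\leqslant\ba_n+\int_{X\times I_n}\Lambda\big(D_x(\Omega^+u\,\Omega^-)\big)=\ba_n+o(1).
\]
As $\int_{X\times I_n}r_n=1$, the first assertion follows.

For the second, apply \eqref{chain} to the blocks and the remaining steps. By \eqref{blocks}, the sum in \eqref{chain} is at most $3\lambda q_n$ outside a set of measure $(2\eta/\lambda+o(1))\delta_n$. Since $\cx(F^p,\cdot)$, $\cx(F,\cdot)$ and $\cx(R,\cdot)$ are integrable, the maximum in \eqref{chain} is at most $\lambda q_n$ outside a set of measure $o(1/q_n)$. Finally, $\log q_n=o(q_n)$ and $\eta$ is arbitrary.
\end{proof}

Fix a sequence $g_1,g_2,\dots$ which is uniformly dense in the unit ball of $C_c(X\times S^1)$, and put $\bar g_i(\theta)=\int g_i(x,\theta)\,dx$.

\begin{lem}\label{random}
Suppose that the levels less than $n$, and also $l_n,h_n,\kappa_n$, have been chosen. There are small words $\rho_n,\rho'_n$ such that
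\begin{equation}\label{erg}
\int_{X\times I_{n+1}}\Big|\sum_{(n+1)\text{-column}}(g_i-\bar g_i)\Big|\leqslant Cn10^{-n}\qquad(i\leqslant n)
\end{equation}
and, if $\kappa_n=\id$,
\begin{equation}\label{add}
|\ba_{n+1}-\ba_n-\bb_n|\leqslant Cn10^{-n}\Big(1+\sum_{j\leqslant n}L_j/q_j\Big).
\end{equation}
\end{lem}

\begin{proof}
Write $K=K_n$, and regard $X$ as a torus by identifying opposite faces of $\Pi$.

\emph{Step 1: translations and rotations.} Every translation of this torus agrees, on an open set of measure at least $1-K^{-3}$, with a product of boundedly many maps of types (a) and (b), whose data obey the bounds for small words. For translations in $t$, cut off a multiple of $y_1\partial_{y_1}$ near $\partial\Pi$ and use (b).

For a translation in $y_1$, cut the $(y_1,y_2)$-square into two rectangles along the discontinuity. Apply the central symmetry of each rectangle, and then that of the square. A very thin rectangle may be ignored. To obtain the central symmetry of $[-1,1]^2$, take as Hamiltonian the area enclosed by the level curve of $(1-y_1^2)(1-y_2^2)$ through a point. Its flow has period $1$, and its time-$\frac12$ map is the symmetry. Cutting off this Hamiltonian near the center, near the boundary and in the other variables costs only powers of $K$ in each $C^r$ norm. The other coordinates $y_p$ are treated in the same way.

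Next apply Lemma~\ref{deriv} with $\eps=\frac12$ and a fixed $L$, and freeze $\theta$. For each $E\in SO(d)$ this gives a product $e_E$ of boundedly many maps with bounded data, depending measurably on $E$. It satisfies $De_E=E$ on a set of measure at least $c_0=|Q|/2$.

\emph{Step 2: the random words.} Over each cell of $D_n$, let each of $\rho_n,\rho'_n$ be a product
\[
T_K\,e_{E_K}\,T_{K-1}\cdots T_1\,e_{E_1}\,T_0 .
\]
The $T_i$ approximate uniformly distributed translations as in Step 1, the $E_i$ have Haar distribution, and all choices are independent. Cut off the letters within relative distance $K^{-2}$ of the ends of the cell. Over the remainder of $I_n$ use the identity. These are small words.

Choose also $(x,\theta)$ uniformly in $X\times I_{n+1}$. We compare its $(n+1)$-column with the \emph{ideal column}, in which every $T_i$ is the exact translation and there are no cutoffs in $\theta$. The base orbit meets the remainder or a cutoff zone with probability $O(1/K)$. There are $O(K^2)$ approximate translations along the column, and the point entering each is uniformly distributed, since all maps preserve $dx$. Hence the two columns, together with all derivatives along them, agree with probability $1-O(1/K)$.

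Fix a $\theta$ whose orbit avoids the remainder. In the ideal column, $x$ and the points immediately after the translations are independent and uniform, and they are independent of the $E_i$. In particular, the initial points of the $K$ constituent $n$-columns are independent and uniform. The sums of $g_i-\bar g_i$ over these $n$-columns are therefore independent, have mean zero, and are bounded by $4q_n$. So the expectation of the left side of \eqref{erg} is at most
\[
C\delta_{n+1}\big(q_n\sqrt K+q_{n+1}/K\big)\leqslant CK^{-1/2}.
\]

\emph{Step 3: the derivative.} Suppose $\kappa_n=\id$. The matrix $D_xG_{n+1}$ is a product of derivatives of $G_n$ and $h_n$, which we call \emph{main factors}, and of derivatives of $\Omega^\pm,\rho_n,\rho_n'$. Let $\mathcal S$ be the sum of $\Lambda$ over all these factors, and put $\mathcal D=\mathcal S-\Lambda(D_xG_{n+1})\geqslant0$. By invariance of the measure and \eqref{twist},
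\begin{equation}\label{upper}
\int_{X\times I_{n+1}}\mathcal S=\ba_n+\bb_n+O(e^{Cn}\delta_n).
\end{equation}
It remains to bound $\mathcal D$.

In the ideal column, call a factor $e_E$ successful if its derivative at the point concerned is $E$. With probability $1-O(K(1-c_0)^K)$, every occurrence of $\rho_n$ and $\rho_n'$ contains a successful factor. Condition on the set of successful factors, and select the first in each occurrence. By the independence in Step 2, the selected matrices $E$ are independent of each other and of all the other matrices in the product. Each has density at most $1/c_0$ with respect to Haar measure.

For any invertible $A,A'$ there are decomposable unit $j$-vectors $v,w$, given by their singular vectors, such that
\[
\|\wedge^j(AEA')\|\geqslant\|\wedge^jA\|\,\|\wedge^jA'\|\,|\langle(\wedge^jE)v,w\rangle|.
\]
For Haar distributed $E$, the last factor is distributed as the absolute value of a fixed $j\times j$ minor, whose logarithm is integrable. Apply this inequality successively at the selected matrices. Each application loses at most $C$ in expectation. Each remaining product contains exactly one main factor, and removing its other factors loses at most $d$ times the sum of their values of $\Lambda_1$. Thus, apart from the exceptional events above, the expectation of $\mathcal D$ is at most $e^{Cn}$.

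For the exceptional events we use a second moment. Along an $(n+1)$-column, the base visits $D_j$ at most $3q_{n+1}/q_j$ times, and each visit contributes at most $e^{Cj}+CL_j$ through the word $u$. The contributions of $R$ and $\Omega^\pm$ are controlled by \eqref{RL2}, \eqref{twist} and the Cauchy--Schwarz inequality along the column. Hence the normalized $L^2$ norm of $\mathcal S$, and so of $\mathcal D$, is at most $Cq_{n+1}(1+\sum_{j\leqslant n}L_j/q_j)$. The exceptional events have probability $O(1/K)$. Therefore
\[
\mathbb E\int_{X\times I_{n+1}}\mathcal D\leqslant e^{Cn}\delta_{n+1}+CK^{-1/2}\Big(1+\sum_{j\leqslant n}L_j/q_j\Big).
\]

We have bounded the expectations of at most $n+d-1$ nonnegative quantities. By Markov's inequality, some choice of the words makes all of them at most $n+d$ times their bounds. Since $e^{Cn}\delta_n=O(10^{-n})$, this proves \eqref{erg} and \eqref{add}.
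\end{proof}

From now on, $\rho_n$ and $\rho_n'$ are always chosen by Lemma~\ref{random}. \emph{Every resulting admissible map is ergodic.} Indeed, by unique ergodicity of the rotation, \eqref{erg} still tends to zero if $\bar g_i$ is replaced by the constant $\int g_i$. An invariant set $A$ is a union of columns, so $\int_A(g_i-\int g_i)=0$ for every $i$. Hence its indicator is constant almost everywhere.

Call a level \emph{idle} if $\kappa_n=h_n=\id$ and $L_n=n^3$.

\begin{lem}\label{lower}
There are $\gamma<1$ and $C_2$, depending only on $d$, with the following property. Let $F$ be as above, with $\bl_1(F)\leqslant\lambda$ and $\lambda>0$. For any sufficiently large $n$, keep the levels less than $n$ and choose any permitted widths from level $n$ on. Then there is an $L_n$-word $\kappa_n$, with $L_n=C_2\lambda q_n$, such that the map $F'$ with this $\kappa_n$, with $h_n=\id$ and with all later levels idle satisfies $\bl_1(F')\leqslant\gamma\lambda$.
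\end{lem}

\begin{proof}
Put $G(x,\theta)=G_n(\Omega^+_\theta x,\theta)$, and extend $\kappa_n$ by the identity over $I_{n+1}$. Subadditivity at level $n$, \eqref{upper} at the later levels, and Lemma~\ref{columns} give, as $n\to\infty$,
\[
\bl_1(F')\leqslant\int_{X\times I_n}\Lambda_1(D_x(G\circ\kappa_n))+o(1),\qquad\int_{X\times I_n}\Lambda_1(D_xG)=\bl_1(F)+o(1).
\]
If $\bl_1(F)\leqslant\lambda/2$, take $\kappa_n=\id$. Otherwise put $L=C\lambda q_n$, and call $z\in Q\times J_n$ \emph{good} if
\[
\cx(G,z)\leqslant L\qquad\text{and}\qquad\Lambda_1(D_xG(z))\geqslant\lambda q_n/3 .
\]
By Lemma~\ref{columns}, \eqref{chain} and \eqref{twist}, for a suitable $C=C(d)$ all but a proportion $o(1)$ of the points are good.

Divide $Q\times J_n$ into products of dyadic cubes and intervals, with sides comparable to $e^{-(d+2)L}$. To a piece containing a good point $z$, assign $E=D_xG(z)^{-1}$, multiplied on the right by a reflection if its determinant is negative. Then $\|E\|\leqslant e^{(d-1)L}$, and the bound on second derivatives gives $\|D_xG\cdot E\|\leqslant2$ on the whole piece. To the other pieces assign the identity. Shrink the intervals by a proportion $\eps$, and let $\kappa_n$ be given by Lemma~\ref{deriv} with $L_n=(d+3)L$.

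Let $v=|Q|\,|J_n|$. On a set of measure at least $(1-3\eps)v$, the point $\kappa_n(z)$ is good and $D_x\kappa_n(z)$ is the assigned matrix. There
\[
\Lambda_1(D_x(G\circ\kappa_n)(z))\leqslant\log2\leqslant\Lambda_1(D_xG(\kappa_nz))-\lambda q_n/4 .
\]
The rest of the support of $\kappa_n$ has measure at most $4\eps v$. On it, the left side is at most $\Lambda_1(D_xG(\kappa_nz))+C_0L_n$. Take $\eps=\eps(d)$ small. Since $\kappa_n$ preserves the measure, composing with it lowers the integral by at least $v\lambda q_n/8\geqslant|Q|\lambda/160$. The lemma follows with $\gamma=1-|Q|/200$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{model}]
We will choose levels $n_1<n_2<\dots$ and put
\[
l_{n_j}=\frac3{\pi^2}\Big(\frac1{(n_j+1)^2}+\frac1{j^2}\Big),\qquad l_n=\frac3{\pi^2(n+1)^2}\quad\text{for all other }n .
\]
Once all $n_j$ are chosen, $\sum l_n=1$. In the intermediate maps, the terms $j^{-2}$ that have not yet been assigned are omitted.

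\emph{The case $\Xi=0$.} Start with the map all of whose levels are idle, and let $\lambda>0$ bound its top exponent. Apply Lemma~\ref{lower} repeatedly, the $j$-th time at a level $n_j$. The $j$-th map has top exponent at most $\gamma^j\lambda$. By Lemma~\ref{columns}, we may take $n_{j+1}$ so large that the first coordinate of $\ba_{n_{j+1}}$ is at most $2\gamma^j\lambda$. Later steps do not change this vector.

Every level is eventually fixed, so we obtain a limiting map $F$. At level $n_j$ we have $L_{n_j}/q_{n_j}\leqslant C\gamma^j$ and $l_{n_j}\geqslant cj^{-2}$, and all other levels are idle. Hence \eqref{budget} holds. Thus $F$ is admissible and ergodic, and $\bl(F)=\lim\ba_{n_j}=0$.

\emph{The case $\Xi\in\mathcal W$.} Choose $\eta>0$ so that the closed $\eta$-ball about $\Xi/2$ lies in $\mathcal W$. After finitely many of the steps above, we have a map with $|\bl|<\eta$. Take a large $n_0$, beyond the levels already used, with $|\ba_{n_0}|\leqslant\eta$. Keep the levels less than $n_0$, and assign the remaining $n_j$ to the consecutive levels from $n_0$ on. For $n\geqslant n_0$ we take $\kappa_n=\id$ and choose $h_n$ so that
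\begin{equation}\label{steer}
|\ba_n-(1-\sigma_n)\Xi|\leqslant\eta\sigma_n,\qquad\sigma_n=2^{n_0-n}.
\end{equation}

This holds for $n=n_0$. If it holds for $n$, then $\mathbf z=(1-\sigma_{n+1})\Xi-\ba_n$ is within $\eta\sigma_n$ of $\sigma_n\Xi/2$, and so lies in $\mathcal W$. There is therefore a diagonal $E\in SL(d,\R)$ with $\Lambda(E)=\mathbf z/(|Q|\,|J_n|)$. Apply Lemma~\ref{deriv} with this matrix on all cubes, the single interval $J_n$, and $L_n=C(d)|\Xi|\sigma_nq_n$. The resulting word $h_n$ satisfies
\[
|\bb_n-\mathbf z|\leqslant C(d)(\eps+e^{-L_n})|\Xi|\sigma_n\leqslant\eta\sigma_n/4,
\]
provided that $\eps$ is small in terms of $\Xi$ and $\eta$, and $n_0$ is large. The sum $\sum L_j/q_j$ is bounded independently of $n_0$. So for large $n_0$ the right side of \eqref{add} is also at most $\eta\sigma_n/4$ for all $n\geqslant n_0$. This proves \eqref{steer} for $n+1$.

Since $L_n/q_n=O(2^{-n})$, condition \eqref{budget} holds. The resulting map is ergodic, and $\bl(F)=\lim\ba_n=\Xi$.
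\end{proof}

\subsection{Smooth realization}\label{smooth}

\begin{lem}\label{realize}
For every admissible $F$ there is a volume-preserving $C^\infty$ diffeomorphism $v$ of $M\times S^1$, isotopic to the identity and supported in the plateau of the first sphere, such that $F$ is the first return map of $v\circ f_0$ to $\Delta\times S^1$. Every orbit in the plateau with $\theta\in\bigcup D_n$ leaves the plateau.
\end{lem}

\begin{proof}
Over $D_n$ we have $\mu'\leqslant C\delta_n/l_n$. Hence the coordinates \eqref{plateau} are defined for $0\leqslant t\leqslant A_n=cl_nq_n$. Call $(y,t/A_n,\theta/\delta_n)$ the \emph{normalized coordinates}. By \eqref{plateau} and the bounds for $\mu$ and $\omega$, the derivatives of order at most $r$ of this chart and of its inverse are bounded by
\begin{equation}\label{chart}
C_rl_n^{-C_r}\ \text{ near the supports of $L_n$-words},\qquad e^{C_rn}\ \text{ near the supports of small words}.
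\end{equation}

First use \eqref{horo} to replace each letter (c) by three letters,
\[
Y^{a}=Y_*^{\tau\psi}\circ Y^{e^{-\tau}a}\circ Y_*^{-\tau\psi},
\]
where $\psi(\theta)$ is a cutoff equal to $1$ on the support of $a$. Take $\tau=n^3$ in small words and $\tau=L_n/l_n$ in $L_n$-words. Give each of $\rho_n,h_n,\rho_n',\kappa_n$ a quarter of $[0,A_n]$, and divide that quarter into equal slots, one for each letter, in the order of application.

Consider a slot of length $H$. Let $\sigma(t)$ be a rescaled fixed step function which rises from $0$ to $1$ in its middle third. We define a volume-preserving diffeomorphism $\Phi$ of $\Pi\times\R\times D_n$. For a letter (a) or (c), multiply the time of the flow by $\sigma(t)$. For a letter (b), take the time-one map of the divergence-free field
\[
\psi(\theta)\big(\sigma(t)\dv Z\,\partial_t-\sigma'(t)Z\big).
\]
Since $H\geqslant q_ne^{-Cn}$, we can fix $n_*$ so that, for $n\geqslant n_*$, $H$ is much larger than $1$ and than the displacement of $\Phi$ in $t$. Then $\Phi$ is the identity near and before the beginning of the slot. Near and after its end, $\Phi$ is a lift of the letter, and so commutes with the translation $S:t\mapsto t+1$.

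It follows that
\[
w=\Phi S\Phi^{-1}S^{-1}
\]
is supported in the slot. As $wS=\Phi S\Phi^{-1}$, every orbit of $wS$ crosses the slot, and in doing so $(y,t\bmod1)$ is changed exactly by the letter. Let $v_n$ be the product of the maps $w$ of level $n$.

We estimate $w-\id$ in the $C^r$ norm of the normalized coordinates. For a letter (a), $w$ is the flow of $Z$ for time $(\sigma(t)-\sigma(t-1))\psi(\theta)$. The function $\sigma(t)-\sigma(t-1)$ has $C^r$ norm at most $C_r(A_n/H)^{r+1}/A_n$. For a letter (b), the normalized coefficients $\sigma/A_n$ and $\sigma'$ of the field obey the same bound. In both cases this bound is multiplied by the norms of the data, which include the factor $\tau$ for the letters $Y_*^{\pm\tau\psi}$. For a middle letter $Y^{e^{-\tau}a}$, the time of the flow has $C^r$ norm at most $C_re^{-\tau}A_n^r\|a\|_{C^r}$.

We have $A_n/H\leqslant e^{Cn}$ for small words, $A_n/H\leqslant C$ for $L_n$-words, and $A_n\leqslant e^{Cn^2}$. With \eqref{chart}, for each fixed $r$ and all large $n$ we obtain, in the manifold,
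\[
\|v_n-\id\|_{C^r}\leqslant e^{C_rn}\Big(\frac1{q_n}+e^{C_rn^2-n^3}\Big)+C_rl_n^{-C_r}\Big(\frac{L_n}{q_n}+e^{C_rL_n-L_n/l_n}\Big).
\]
The right side tends to zero, by \eqref{budget} and because $\log q_n\asymp n^2$ and $cn^{-2}\leqslant l_n\to0$.

The $v_n$ have disjoint compact supports, so their product converges in $C^\infty$ to a volume-preserving diffeomorphism $v$. Each $v_n$ is isotopic to the identity, by scaling the data of its letters to zero. A tail of the product is $C^1$ close to the identity. Thus $v$ is isotopic to the identity.

Finally, $f_0$ exchanges the two spheres and $v$ is the identity on the second. Hence $(vf_0)^2=vS$ on the plateau of the first sphere. Crossing the plateau applies $u_\theta$, and the return map is \eqref{F}.
\end{proof}

We can now complete the proof of the Main Theorem. Let $\bar r$ be the ratio of the volumes of $M$ and $\Delta$. It does not depend on the widths or the words. Apply Theorem~\ref{model} with $\Xi_j=\bar r\,(\xi_1+\dots+\xi_j)$, and let $f=v\circ f_0$ be given by Lemma~\ref{realize}.

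Since $\sum l_n=1$, the intervals $P_n$ shrink to a point, so the points with $\theta\notin\bigcup D_n$ form a null set. By Lemmas~\ref{escape} and~\ref{realize}, almost every orbit of $f$ visits $\Delta\times S^1$. The return map $F$ is ergodic, and therefore so is $f$.

The cocycle $DF$ is log-integrable and block triangular, with diagonal blocks $D_xF$ and $1$. Its exponents are thus $\bar r\xi_1,\dots,\bar r\xi_d$ and $0$. By recurrence to compact subsets of the chart, it does not matter whether they are computed in the coordinates $(x,\theta)$ or in a Riemannian metric. The mean return time is $\bar r$ by Kac's formula, so the exponents of $f$ are $\xi_1,\dots,\xi_d$ and $0$.

By Moser's theorem, a diffeomorphism isotopic to the identity takes the normalized invariant volume of $f$ to $m$. Conjugating $f$ by it gives the required map.\qed

\begin{thebibliography}{BKRH}
\small
\bibitem[AK79]{AK79} S. Akbulut and R. Kirby, Mazur manifolds, \emph{Michigan Math. J.} 26 (1979).
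\bibitem[A74]{A74} D. V. Anosov, Existence of smooth ergodic flows on smooth manifolds, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 38 (1974).
\bibitem[AK70]{AK70} D. V. Anosov and A. Katok, New examples in smooth ergodic theory. Ergodic diffeomorphisms, \emph{Trans. Moscow Math. Soc.} 23 (1970).
\bibitem[ACW]{ACW} A. Avila, S. Crovisier and A. Wilkinson, Diffeomorphisms with positive metric entropy, arXiv:1408.4252.
\bibitem[BGH]{BGH} P. Berger, N. Gourmelon and M. Helfter, Every diffeomorphism is a total renormalization of a close to identity map, arXiv:2210.09064.
\bibitem[B02]{B02} J. Bochi, Genericity of zero Lyapunov exponents, \emph{Ergodic Theory Dynam. Systems} 22 (2002).
\bibitem[BKRH]{BKRH} J. Bochi, A. Katok and F. Rodriguez Hertz, Flexibility of Lyapunov exponents, arXiv:1908.07891.
\bibitem[BFK81]{BFK81} M. Brin, J. Feldman and A. Katok, Bernoulli diffeomorphisms and group extensions of dynamical systems with non-zero characteristic exponents, \emph{Ann. of Math.} 113 (1981).
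\bibitem[C69]{C69} E. Calabi, An intrinsic characterization of harmonic one-forms, in \emph{Global Analysis}, Univ. Tokyo Press, 1969.
\bibitem[CS]{CS} P. Carrasco and R. Saghin, Extended flexibility of Lyapunov exponents for Anosov diffeomorphisms, arXiv:2101.07089.
\bibitem[DP02]{DP02} D. Dolgopyat and Ya. Pesin, Every compact manifold carries a completely hyperbolic diffeomorphism, \emph{Ergodic Theory Dynam. Systems} 22 (2002).
\bibitem[E17]{E17} A. Erchenko, Flexibility of exponents for expanding maps on a circle, arXiv:1704.00832.
\bibitem[E19]{E19} A. Erchenko, Flexibility of Lyapunov exponents with respect to two classes of measures on the torus, arXiv:1909.11457.
\bibitem[K79]{K79} A. Katok, Bernoulli diffeomorphisms on surfaces, \emph{Ann. of Math.} 110 (1979).
\bibitem[Ma61]{Ma61} B. Mazur, A note on some contractible 4-manifolds, \emph{Ann. of Math.} 73 (1961).
\bibitem[Mi65]{Mi65} J. Milnor, \emph{Lectures on the h-Cobordism Theorem}, Princeton Univ. Press, 1965.
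\bibitem[Mi75]{Mi75} J. Milnor, On the 3-dimensional Brieskorn manifolds $M(p,q,r)$, in \emph{Knots, Groups, and 3-Manifolds}, Princeton Univ. Press, 1975.
\bibitem[Mo65]{Mo65} J. Moser, On the volume elements on a manifold, \emph{Trans. Amer. Math. Soc.} 120 (1965).
\bibitem[P77]{P77} Ya. Pesin, Characteristic Lyapunov exponents and smooth ergodic theory, \emph{Russian Math. Surveys} 32 (1977).
\bibitem[SS75]{SS75} M. Shub and D. Sullivan, Homology theory and dynamical systems, \emph{Topology} 14 (1975).
\bibitem[TL]{TL} D. Tang and Z. Li, Generic ergodicity of volume-preserving $C^1$ diffeomorphisms, arXiv:2612.44215.
\bibitem[Y92]{Y92} J.-C. Yoccoz, Travaux de Herman sur les tores invariants, \emph{Ast\'erisque} 206 (1992).
\bibitem[Yo87]{Yo87} Y. Yomdin, Volume growth and entropy, \emph{Israel J. Math.} 57 (1987).
\end{thebibliography}

\end{document}
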